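# Cluster Doubling and Memory in Suspensions of Charged Nanopowders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine rigorously how a suspension of like-charged Brownian particles agglomerates at long times, within Smoluchowski's rate equation and for polydisperse sizes and charges. The mass collects in clusters whose Coulomb barrier, in thermal units, lies between $\ln t$ and $2^{2-\alpha}\ln t$, where $1/\alpha$ is the fractal dimension. Inside this window the size distribution becomes periodic in $\ln\ln t$ and remembers the initial powder. The universal self-similar state predicted by Dammer and Wolf is never reached from identical primary particles, and is not reached from generic continuous size distributions. We also prove their conjecture that $0.2017\ldots$ is a lower bound for the asymptotic relative width. It holds for the upper limit of the width in every process of unlimited growth by pairwise mergers, and it fails for the lower limit.

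## 1. Introduction

Nanoparticles that are to be deposited on a pharmaceutical powder must stay dispersed until they meet their carrier. One way to achieve this is to give them charges of equal sign in a nonpolar liquid. Each merger then increases the charge of a flake, so that agglomeration slows itself down.

Werth et al. [1] estimated the flake size at which this happens by equating the Coulomb barrier with the thermal energy. They postulated that a characteristic size also exists if the initial flakes differ in size and charge. Dammer and Wolf [2] studied the subsequent slow growth for identical primary particles. Guided by numerical solutions, they argued that only the smallest clusters merge, that the masses fill an interval $[L,2L]$, and that $L\propto(\ln t)^{1/(2-\alpha)}$. They further predicted a universal number density proportional to $m^{-2}$ on this interval, with relative width

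$$\sigma_*=\sqrt{\frac1{2(\ln2)^2}-1}\approx0.2017. \tag{1}$$

They conjectured that no irreversibly aggregating system has a smaller asymptotic width. More recently, Castillo and Mujica [3] simulated distributed charges of both signs and observed that net-charged systems retain a memory of their initial state. We know of no proofs of these long-time statements.

Rigorous results exist for the diagonal kernel, which allows only equal clusters to merge. There the mass on each sequence of sizes $m,2m,4m,\dots$ is exactly conserved, and Laurençot, Niethammer and Velázquez [4] showed that the long-time behaviour is in general periodic. We borrow this picture. The new difficulty is that in a suspension all pairs can merge. Our main step is to show that the total mixing caused by unequal partners, summed over all times, is finite.

The consequences are as follows.

- The growth law and the interval $[L,2L]$ of [2] are correct. We obtain the exact constant and extend both to the polydisperse powders considered in [1] (Theorem 1).
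- The distribution inside the interval is not universal. We determine its form (Theorems 2–4) and show that for identical primary particles it has no scaling limit at any nonzero charge (Theorem 6).
- The bound (1) holds for the upper limit of the width, whatever the collision rates (Theorem 5).

## 2. Agglomeration model

**Clusters:** A cluster $z=(m,q)$ has mass $m\ge1$, charge $q$ and radius $a=m^\alpha$, with $0<\alpha<1$. Compact clusters have $\alpha=1/3$. We assume that the specific charge $\gamma=q/m$ lies in a fixed interval $[\gamma_-,\gamma_+]\subset(0,\infty)$. Mergers add masses and charges and therefore preserve this property. We speak of *uniform charging* if $\gamma_-=\gamma_+$.

**Collision rates:** The unit of charge is chosen such that the Coulomb energy at contact, divided by $k_BT$, is $E=qq'/(a+a')$. With time measured in units of the Brownian coagulation time, the rate coefficient is that of Fuchs [5], as used in [2, 3]:

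$$K(z,z')=\frac{(a+a')^2}{aa'}\,\frac{E}{e^E-1}. \tag{2}$$

The barrier between two copies of the same cluster is

$$B(z)=E(z,z)=\tfrac12\gamma^2m^\lambda,\qquad\lambda=2-\alpha .$$

**Rate equation:** Let the measure $n_t$ be the concentration of clusters, and write $\langle\psi\rangle_t=\int\psi\,dn_t$. In a pair, the prime always marks the lighter partner, $m'\le m$. Smoluchowski's equation reads

$$\frac{d}{dt}\langle\psi\rangle_t=\int\Delta\psi\,dR_t,\qquad\Delta\psi=\psi(z+z')-\psi(z)-\psi(z'). \tag{3}$$

Here $dR_t=K\,n_t(dz)\,n_t(dz')$ on $m'\le m$, with a factor $1/2$ on $m'=m$. The initial measure is arbitrary, subject to $\langle m\rangle_0=1$ and $\langle m^2\rangle_0<\infty$. The number of clusters $N$, the mean size $s$ and the relative width $\sigma_r$ are defined by

$$N=\langle1\rangle\le1,\qquad s=1/N,\qquad Q=1+\sigma_r^2=N\langle m^2\rangle .$$

**Bounds on the rates:** From $2\sqrt{aa'}\le a+a'$ and $a\le a+a'\le2a$ we get

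$$E\le\sqrt{BB'},\qquad\tfrac12\gamma_-^2\,m'm^{1-\alpha}\le E\le\gamma_+^2\,m'm^{1-\alpha}. \tag{4}$$

Since $e^{-E}\le E/(e^E-1)\le(1+E)e^{-E}$, we have

$$4e^{-E}\le K\le4(m/m')^\alpha(1+E)e^{-E}. \tag{5}$$

By (4), $m$ is bounded by a constant times a power of $E$. Combining (4) and (5) therefore gives, for every fixed $c<1$,

$$m'K\le4m\,(1+\gamma_+^2m'^\lambda)\,e^{-E},\qquad mK\le Ce^{-cE}. \tag{6}$$

Throughout, $C$ denotes constants that do not depend on time or on the cluster variables.

In particular $K$ is bounded. By the standard theory for bounded kernels (see [6]) there is a unique global solution. It conserves mass, keeps a finite second moment, and satisfies (3) for all measurable $\psi$ with $|\psi|\le Cm^2$.

## 3. Selection of collision partners

Let us first ask which collisions actually take place. We write

$$\mathcal R[f]=\int_0^\infty dt'\int f\,dR_{t'}$$

for the sum of a quantity $f$ over all collisions at all times $t'$.

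**Depletion of small clusters:** For every $b\ge0$,

$$n_t\{B\le b\}\le\frac{e^b}{1+t},\qquad\int_{B\le b}e^{-B}\,dn_t\le\frac{1+b}{1+t}. \tag{7}$$

Indeed, $B>b$ means $q>\sqrt{2b}\,m^{\alpha/2}$. The right-hand side is subadditive in $m$, so two clusters with $B>b$ produce another one. The indicator $\psi$ of $\{B\le b\}$ thus satisfies $\Delta\psi\le-\psi(z)\psi(z')$. By (4) and (5), $K\ge4e^{-b}$ when both partners lie in this set. Hence $N_b=\langle\psi\rangle$ obeys $\dot N_b\le-2e^{-b}N_b^2$ with $N_b(0)\le1$, which gives the first bound. The second follows because the integral equals $e^{-b}N_b+\int_0^be^{-y}N_y\,dy$.

**Collisions with an excess barrier:** We say that a collision has class $j\ge0$ if $2^j\le m'<2^{j+1}$. Let $\mathcal R_j$ be the corresponding part of $\mathcal R$, and put

$$\beta_j=2+j+\gamma_+^2\,2^{(j+1)\lambda}.$$

The function $\psi=m\,\mathbf 1\{m<2^{j+1}\}$ has $\Delta\psi\le0$ for all collisions and $\Delta\psi\le-m'$ for those of class $j$. Thus (3) and (7) give

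$$\mathcal R_j\big[m'\,\mathbf 1\{t'>t_0\}\big]\le\langle\psi\rangle_{t_0}\le\min\Big(1,\frac{e^{\beta_j}}{1+t_0}\Big). \tag{8}$$

Next consider collisions whose barrier exceeds the one that the lighter partner would face with a copy of itself. We claim that for all $g\ge0$

$$\mathcal R_j\big[m'\,\mathbf 1\{E-B'\ge g\}\big]\le10\,\beta_j^3\,e^{-g/2}. \tag{9}$$

By (6) and (7), the contribution per unit time is at most

$$4\beta_je^{-g}\,\langle m\rangle\int_{B'\le\beta_j-1}e^{-B'}\,dn_{t'}\le\frac{4\beta_j^2e^{-g}}{1+t'}.$$

Use this bound up to the time $t_0$ defined by $\ln(1+t_0)=\beta_j+g$, and use (8) afterwards. The total is at most

$$\big[4\beta_j^2(\beta_j+g)+1\big]e^{-g}\le5\beta_j^3(1+g)e^{-g}.$$

Since $1+g\le2e^{g/2}$, this proves (9).

**Total mismatch:** We measure the difference between two partners by

$$D=\delta^2+(\gamma-\gamma')^2,\qquad\delta=\frac{m-m'}{m+m'}.$$

The central estimate of this paper is

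$$\mathcal R[m'D]<\infty. \tag{10}$$

To control the charge term, take $\psi=q^2/m$. Test functions of this kind are familiar from multicomponent coagulation [7]. We have

$$\Delta\psi=-\frac{mm'}{m+m'}(\gamma-\gamma')^2\le-\tfrac12m'(\gamma-\gamma')^2,$$

so $\mathcal R[m'(\gamma-\gamma')^2]\le2\gamma_+^2$. This also bounds the sum of $m'\delta^2$ over all collisions with $|\gamma-\gamma'|>\gamma_-\delta/4$.

For the remaining collisions $\gamma/\gamma'\ge1-\delta/4$. With $v=m/m'\ge1$ and $2v/(1+v)=1+\delta$ we find

$$\frac E{B'}=\frac\gamma{\gamma'}\,\frac{2v}{1+v^\alpha}\ge\Big(1-\frac\delta4\Big)(1+\delta)\ge1+\frac\delta2 .$$

In class $j$ this means $E-B'\ge\delta\gamma_-^22^{j\lambda}/4$. Set $\delta_j=40\ln\beta_j/(\gamma_-^22^{j\lambda})$. We apply (8) to the collisions with $\delta<\delta_j$, and (9) with $g=10\ln\beta_j$ to the others. Their joint contribution to the sum of $m'\delta^2$ is at most

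$$\varepsilon_j=\delta_j^2+10\beta_j^{-2}.$$

These numbers are summable, which proves (10).

For uniform charging only the second kind of collision occurs. Using (8) once more, we obtain

$$\mathcal R\big[m'D\,\mathbf 1\{t'>t_0\}\big]\le\sum_j\min\Big(\varepsilon_j,\frac{e^{\beta_j}}{1+t_0}\Big). \tag{11}$$

The right-hand side tends to zero as $t_0\to\infty$ and does not depend on $n_0$.

## 4. Charge stabilization

We can now replace the energy comparison of [1] by an exact asymptotic statement. For $t>1$ define

$$L_\gamma(t)=\Big(\frac{2\ln t}{\gamma^2}\Big)^{1/\lambda},\qquad x=\frac m{L_\gamma(t)}=\Big(\frac B{\ln t}\Big)^{1/\lambda}.$$

**Theorem 1 (size window).** *For every initial powder and every $0<\epsilon<1$,*

$$\int_{x\notin[1-\epsilon,\,2+\epsilon]}\Big(x+\frac1x\Big)\,m\,dn_t\longrightarrow0\qquad(t\to\infty). \tag{12}$$

*In particular $(1-o(1))L_{\gamma_+}\le s\le(2+o(1))L_{\gamma_-}$.*

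Thus the barrier of a typical cluster lies between $\ln t$ and $2^\lambda\ln t$, whatever its specific charge. To prove this, fix a large $t$, put $\ell=(\ln t)^{1/\lambda}$, and consider three ranges of size.

**Below the window:** For $x<1-\epsilon$ we have $(x+1/x)m\le C\ell$. By (7), the number of such clusters is at most $t^{(1-\epsilon)^\lambda-1}$. Their contribution tends to zero.

**Far above the window:** Take $\psi=(m-A\ell)_+^2$ with a constant $A$. Then $\Delta\psi\le2mm'$, and $\Delta\psi=0$ unless $m>A\ell/2$. For such pairs (4) gives $E\ge\frac12\gamma_-^2m'(A\ell/2)^{1-\alpha}$. On the other hand,

$$\min(B',\ln t)\le B'^{1/\lambda}(\ln t)^{1-1/\lambda}\le Cm'\ell^{1-\alpha}.$$

We can therefore fix $A$ so large that $E/2\ge\min(B',\ln t)+\ell^{1-\alpha}$ for all these pairs. Using $m'K\le Ce^{-E/2}$, $\langle m\rangle=1$ and (7), we obtain

$$\langle\psi\rangle_t\le\langle\psi\rangle_0+Ce^{-\ell^{1-\alpha}}\int_0^t\Big(\frac{1+\ln t}{1+t'}+\frac1t\Big)dt'\longrightarrow0.$$

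Since $m^2\le4\psi$ for $m>2A\ell$, these clusters contribute nothing to (12) in the limit.

**Just above the window:** For the remaining clusters $x+1/x$ is bounded. It suffices to show that the mass with $x>2+\epsilon$ tends to zero.

Let $\psi=m\chi(x)$, where $\chi$ rises smoothly from $0$ for $x\le2+\epsilon/2$ to $1$ for $x\ge2+\epsilon$. We have $|\nabla_zx|\le C/\ell$, and $m\le C\ell$ wherever $\chi'\ne0$. Hence $|\nabla\psi|\le C$ and $\Delta\psi\le Cm'$. Moreover $\Delta\psi\le0$ unless

$$B(z+z')>(2+\epsilon/2)^\lambda\ln t. \tag{13}$$

The ratio $B(z+z')/E(z,z')$ is a continuous function of $(\delta,\gamma,\gamma')$ and equals $2^\lambda$ when $D=0$. So there is an $\eta>0$, independent of $t$, such that (13) and $D\le\eta$ together imply $E\ge(1+\eta)\ln t$. By (6), such collisions add at most $Ct^{1-c(1+\eta)}$ to $\langle\psi\rangle$ up to time $t$. This tends to zero if $c$ is close to $1$.

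The collisions with $D>\eta$ add at most

$$\frac C\eta\,\mathcal R\big[m'D\,\mathbf 1\{B(z+z')>\ln t\}\big].$$

This tends to zero by (10) and dominated convergence. The initial value $\langle\psi\rangle_0$ tends to zero as well, and (12) follows. The bounds on $s$ follow from $N=\int(xL_\gamma)^{-1}m\,dn_t$. ∎

## 5. Doubling process

We turn to the distribution inside the window. Define the *phase* of a cluster and a slow clock by

$$\theta=\lambda^{-1}\log_2B\pmod1,\qquad\tau(t)=\lambda^{-1}\log_2\ln t .$$

Doubling a cluster does not change its phase, and $\log_2x\equiv\theta-\tau(t)$ modulo $1$. Let $\mu_t$ be the distribution of $(\theta,\gamma)$ under the probability measure $m\,dn_t$. We write $\{y\}$ for the fractional part of $y$.

**Theorem 2 (frozen phases).** *For every initial powder, $\mu_t$ converges weakly to a probability measure $\mu$. Let $t\to\infty$ along a sequence with $\tau(t)\to\tau$ modulo $1$, where $\mu(\theta=\tau)=0$. Then the mass-weighted distribution of $(x,\gamma)$ converges to the distribution of $(2^{\{\theta-\tau\}},\gamma)$ under $\mu$.*

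*Proof.* Let $\varphi(\theta,\gamma)$ be smooth and put $\psi=m\varphi$, defined for all $m>0$. Then $\psi(2z)=2\psi(z)$. Scaling from the compact set $1\le m\le2$ gives $|\nabla\psi|\le C$ and $|\nabla^2\psi|\le C/m$.

If $\delta\ge1/3$, then $|\Delta\psi|\le Cm'\le9Cm'D$. If $\delta<1/3$, then $|z-z'|^2\le Cm'^2D$, and $\Delta\psi$ is a second difference:

$$|\Delta\psi|=\Big|2\psi\Big(\frac{z+z'}2\Big)-\psi(z)-\psi(z')\Big|\le C\frac{|z-z'|^2}{m'}\le Cm'D .$$

By (10), $\int\varphi\,d\mu_t=\langle\psi\rangle_t$ converges. The variables $(\theta,\gamma)$ range over a compact set, so $\mu_t$ converges weakly.

Now follow the given sequence. Apart from a mass that is asymptotically as small as we wish for small $\epsilon$, the phase stays at distance more than $\epsilon$ from $\tau(t)$. By Theorem 1 we may also assume $-\epsilon<\log_2x<1+\epsilon$. Together these conditions force $\log_2x=\{\theta-\tau(t)\}$, and the second claim follows. ∎

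For uniform charging we regard $\mu$ as a measure on the circle of phases. The profile of [2] corresponds exactly to the uniform measure, which we call *flat*. The next two results show that this case is exceptional.

**Identical primary particles:** Suppose that the charging is uniform and all masses are integers. For odd $k$, the sizes $k,2k,4k,\dots$ form a *ladder* with a single phase. Let $p_k(t)$ be the mass on this ladder. For a size $m$ on it, let $F_m(t)$ be the part of this mass in sizes up to $m$, and put

$$t_m=\frac m{K(m,m)}=m\,\frac{e^{B(m)}-1}{4B(m)}.$$

**Theorem 3 (asymptotic solution).** *For every $\gamma>0$ and every initial distribution on the integers, the limits $w_k=\lim p_k(t)$ exist and $\sum_kw_k=1$. Hence $\mu$ is purely atomic and never flat. On each ladder,*

$$\sup_m\Big|F_m(t)-\frac{w_k}{1+w_kt/t_m}\Big|\longrightarrow0\qquad(t\to\infty). \tag{14}$$

*If initially there are only monomers, then $1-w_1=O(e^{-c\gamma^2})$ as $\gamma\to\infty$, for some $c>0$.*

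*Proof.* For integers $m>m'\ge1$ we have $m'(m-m')\ge m-1\ge m/2$. Therefore

$$E-B'\ge\frac{\gamma^2}2m'\big(m^{1-\alpha}-m'^{1-\alpha}\big)\ge\frac{(1-\alpha)\gamma^2}2\,\frac{m'(m-m')}{m^\alpha}\ge g_m,$$

where $g_m=(1-\alpha)\gamma^2m^{1-\alpha}/4$. Let $J(t)=\int(m+m')\mathbf 1\{m\ne m'\}\,dR_t$ be the mass flux through unequal mergers. Applying (9) for each size $m$ of the heavier partner gives

$$U:=\int_0^\infty J\,dt\le20\sum_{m\ge2}m\,e^{-g_m/2}\sum_{2^j<m}\beta_j^3 .$$

The inner sum is at most $C(1+\gamma^2)^3m^6$, with $C$ independent of $\gamma$. Thus $U$ is finite, and $U=O(e^{-c\gamma^2})$ for large $\gamma$.

Equal mergers conserve every $p_k$, so $\sum_k|\dot p_k|\le2J$. It follows that $(p_k)$ converges in $\ell^1$. For a start from monomers we also get $w_1\ge1-U$.

It remains to prove (14). For fixed $m$ both terms tend to zero, the first by (7). We may therefore let $m\to\infty$. Equation (3) gives

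$$\dot F_m=-\frac{(F_m-F_{m/2})^2}{t_m}+e_m(t),\qquad|e_m|\le J. \tag{15}$$

Put $\hat t_m=e^{B(m)/2}$, so that $\hat t_m/t_m\to0$. For $t_0\le t\le\hat t_m$ we have

$$|F_m(t)-F_m(t_0)|\le\hat t_m/t_m+\int_{t_0}^\infty J\,dt'.$$

Since $F_m(t_0)\to p_k(t_0)$ as $m\to\infty$, both terms in (14) are arbitrarily close to $w_k$ in this range if first $t_0$ and then $m$ are large.

For $t\ge\hat t_m$, (7) gives $F_{m/2}\le m\,e^{(2^{-\lambda}-1/2)B(m)}$, which tends to zero because $\lambda>1$. In the variable $y=t/t_m$, equation (15) thus becomes $dF_m/dy=-F_m^2$, up to an error whose $L^1$ norm on bounded intervals tends to zero. Gronwall's lemma yields (14) for $y\le Y$, with any fixed $Y$. For $y>Y$ both terms are at most $1/Y+o(1)$, because $\dot F_m\le J$. ∎

**Continuous size distributions:** The memory is not an artefact of integer masses.

**Theorem 4 (generic powders).** *For uniform charging with any $\gamma>0$, the initial distributions whose $\mu$ is not flat form an open and dense set with respect to the distance $\int m\,d|n_0-\tilde n_0|$.*

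*Proof.* The right-hand side of (3) is Lipschitz in this distance, with constant $4\sup K$. Hence $\mu_t$ depends continuously on $n_0$ at each fixed time. By (11) and the proof of Theorem 2, $\int\varphi\,d\mu_t$ converges uniformly in $n_0$ for each smooth $\varphi$. So $\mu$ also depends continuously on $n_0$, which proves openness.

For density, suppose that $\mu$ is flat. Let $\nu_i$ be a unit mass consisting of clusters of size $2^i$. Their phase $\theta_0$ does not depend on $i$. The initial state $(1-\eta)n_0+\eta\nu_i$ lies within distance $2\eta$ of $n_0$.

The family $(1-\eta)n_{(1-\eta)t}+\eta\nu_i$ solves (3) except for the collisions involving $\nu_i$. By (4) and (6), this error tends to zero in norm as $i\to\infty$. By Gronwall's lemma, the family approximates the true solution on every bounded time interval. Because the convergence in time is uniform in the initial state, the limiting phase distributions tend to $(1-\eta)\mu+\eta\delta_{\theta_0}$. They are therefore not flat for large $i$. ∎

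## 6. Width of the size distribution

**A bound for all collision rates:** In the next theorem $R_t$ may be any nonnegative measure on pairs. It need not have product form, so no mean-field assumption is involved. We require only that $\langle m\rangle=1$, and that the averages of $1$, $m\ln m$ and $m^2$ are finite and obey the time-integrated form of (3).

**Theorem 5 (the Dammer–Wolf bound).** *In every process of pairwise mergers, and at all times,*

$$\int_0^t(\sigma_r^2-\sigma_*^2)\,d\ln s\ \ge\ -C_0,\qquad C_0=\sigma_*^2+\frac{\ln Q(0)}{(\ln2)^2}. \tag{16}$$

*If $s\to\infty$, then $\limsup\sigma_r\ge\sigma_*$. The constant $\sigma_*$ is optimal.*

*Proof.* We have $\Delta(m\ln m)=(m+m')H(\delta)$, where $H$ is the entropy of the two weights $(1\pm\delta)/2$. We use the known inequality [8]

$$H(\delta)\le\ln2\,\sqrt{1-\delta^2}.$$

To check it, let $G$ be the right side minus the left side. Then $G(0)=G'(0)=G(1)=0$, and $G''=(1-\delta^2)^{-1}-\ln2\,(1-\delta^2)^{-3/2}$ changes sign once, from positive to negative. Hence $G\ge0$.

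Together with the inequality between arithmetic and geometric means, this gives for every collision

$$\Delta(m\ln m)\le2\ln2\,\sqrt{mm'}\le(\ln2)^2N\cdot2mm'+\frac1{2N}. \tag{17}$$

Put $u=\ln s$, $Q_*=1+\sigma_*^2=1/(2(\ln2)^2)$ and

$$\Theta=\langle m\ln(mN)\rangle=\langle m\ln m\rangle-u.$$

The inequality $\ln y\ge1-1/y$ gives $\Theta\ge0$, and Jensen's inequality gives $\Theta\le\ln Q$. From (3),

$$\dot u=\frac1N\int dR_t,\qquad N\int2mm'\,dR_t=\dot Q+Q\dot u .$$

Integrating (17) against $R_t$ therefore yields

$$\dot\Theta\le(\ln2)^2\big[\dot Q+(Q-Q_*)\dot u\big].$$

Let $I(t)$ be the integral in (16). Integrating in time and using $\Theta(t)\ge0$, $\Theta(0)\le\ln Q(0)$ and $Q(0)\ge1$, we obtain $I+Q-Q_*\ge-C_0$. Consequently

$$\frac d{dt}(sI)=(I+Q-Q_*)\,\dot s\ge-C_0\,\dot s,$$

which proves (16). If $s\to\infty$, (16) excludes $\limsup\sigma_r<\sigma_*$.

For optimality, take the distribution $dm/(m^2\ln2)$ on $[L,2L]$ found in [2], and always merge the smallest clusters in pairs. This preserves the form of the distribution while $L$ grows, and $\sigma_r=\sigma_*$ throughout. ∎

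Read backwards in time, pairwise merging is the repeated breaking of a stick. Theorem 5 is thus a mean-square relative of the bounds of de Bruijn and Erdős [9] on the largest and smallest pieces. Entropy potentials have also been used for that problem, as reported in [10].

**Oscillation in charged suspensions:** We return to the rates (2).

**Theorem 6 (no scaling limit).** *Assume uniform charging. If $\mu$ is flat, then $\sigma_r\to\sigma_*$. Otherwise*

$$\liminf_{t\to\infty}\sigma_r<\sigma_*<\limsup_{t\to\infty}\sigma_r, \tag{18}$$

*and no rescaling of the masses makes the mass-weighted distribution converge to a probability measure on $(0,\infty)$. This second case holds for all integer initial data and for generic continuous data. For a start from monomers,*

$$\liminf\sigma_r^2\le\frac{1-w_1}2,\qquad\limsup\sigma_r^2\ge\frac{w_1^2}8. \tag{19}$$

*Proof.* Define $A_\pm(\tau)=\int2^{\pm\{\theta-\tau\}}d\mu$. Along the sequences of Theorem 2, (12) ensures convergence of the moments:

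$$L_\gamma N\to A_-(\tau),\qquad\langle m^2\rangle/L_\gamma\to A_+(\tau),\qquad Q\to A_+(\tau)A_-(\tau).$$

For any $\mu$, the averages of $A_+$ and $A_-$ over a period are $1/\ln2$ and $1/(2\ln2)$. If $\mu$ is flat, both functions are constant and there are no atoms, so $Q\to Q_*$.

In general the Cauchy–Schwarz inequality gives $\int_0^1\sqrt{A_+A_-}\,d\tau\le\sqrt{Q_*}$. Suppose that $A_+A_-\ge Q_*$ almost everywhere. Then equality holds, so both $A_+A_-$ and $A_+/A_-$ are constant almost everywhere, and hence so is $A_-$. The Fourier coefficients of $2^{-\{y\}}$ are $1/(2\ln2+4\pi\mathrm ip)$, $p\in\mathbb Z$, and none of them vanishes. It follows that $\mu$ is flat.

If $\mu$ is not flat, we can therefore choose a $\tau$ that is not an atom and satisfies $A_+(\tau)A_-(\tau)<Q_*$. This proves the left half of (18).

For the right half, let $t^{(i)}$ be the times with $\tau(t^{(i)})=\tau+i$. The successive values of $u=\ln s$ at these times differ by $\ln2+o(1)$. Since $\langle m^2\rangle$ increases,

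$$Q(t)\le Q(t^{(i)})\,e^{u(t^{(i)})-u(t)}\qquad\text{for }t\le t^{(i)}.$$

Hence, for some $\eta>0$ and all large $i$, we have $Q\le Q_*-\eta$ on a $u$-interval of length $\eta$ ending at $u(t^{(i)})$. These intervals fill a positive fraction of the $u$-axis. If $\limsup Q\le Q_*$, the integral in (16) would tend to $-\infty$, which is impossible.

Next suppose that the mass-weighted distribution of $m/\tilde L(t)$ converged for some scale $\tilde L(t)$. By (12), $\tilde L/L_\gamma$ would stay between positive constants, and the means of $m/\tilde L$ and $\tilde L/m$ would converge. Their product is $Q$, which contradicts (18). Theorems 3 and 4 show that this case covers the stated initial data.

Finally, we have the identity

$$\sigma_r^2=\iint\frac{(m_1-m_2)^2}{2m_1m_2}\;m_1\,n_t(dm_1)\;m_2\,n_t(dm_2).$$

In the limit distributions of Theorem 2, the fraction is at most $1/4$ and vanishes for equal phases. Hence $\liminf\sigma_r^2\le(1-w_1^2)/4\le(1-w_1)/2$. If $w_1>0$, consider the times $t=t_m/w_1$ with $m=2^i$. By (14), the sizes $m$ and $2m$ then each carry the mass $w_1/2+o(1)$. These two sizes alone contribute $w_1^2/8+o(1)$. ∎

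For strongly charged monomers $w_1$ is exponentially close to $1$. The width then returns again and again to values near zero, and in between it rises to about $1/\sqrt8\approx0.354$. In particular, the upper limit in Theorem 5 cannot be replaced by a lower limit, even with a smaller positive constant.

## 7. Outlook

Apart from Theorem 5, our results concern the mean-field equation for a dilute suspension. They leave out the density correction to the barrier and the hydrodynamic interactions considered in [1], as well as fragmentation, neutral particles and charges of opposite sign.

The oscillation is proved for every nonzero charge, but its amplitude is estimated only for strong charging. For weak charging, a long stage of nearly free Brownian growth can spread the mass over many ladders. The numerical results of [2] suggest that $\mu$ is then close to flat, so that their profile remains a useful approximation. The size of the remaining deviation is an open question.

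One period takes the time from $t$ to $t^{2^\lambda}$, so an experiment can cover very few of them. The most accessible signature should be the separate doubling steps of a monodisperse powder whose initial barrier is several $k_BT$.

To summarize, like charges confine a polydisperse powder to one octave of masses for each specific charge. The position of this octave is universal, but the distribution inside it depends on the initial powder for all times. For identical primary particles the relative width never settles at $0.2017$ and instead crosses this value infinitely often.

## 8. List of Symbols

| Symbol | Meaning |
|---|---|
| $a,\ m,\ q$ | radius, mass and charge of a cluster |
| $\alpha,\ \lambda$ | inverse fractal dimension, and $2-\alpha$ |
| $\gamma$ | specific charge $q/m$ |
| $E,\ B$ | barrier of a pair, and of two equal clusters, in units of $k_BT$ |
| $\delta,\ D$ | mass mismatch and total mismatch of a pair |
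| $K$ | rate coefficient |
| $L_\gamma$ | lower edge of the size window |
| $n_t,\ N,\ s$ | cluster distribution, cluster number, mean size |
| $R_t,\ \mathcal R$ | collision rate, and its integral over time |
| $\sigma_r,\ Q$ | relative width, and $1+\sigma_r^2$ |
| $\theta,\ \mu$ | phase, and its limiting distribution |
| $\tau$ | slow clock $\lambda^{-1}\log_2\ln t$ |
| $w_k$ | final mass on the ladder $k,2k,4k,\dots$ |
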